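\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Klein-Gordon resonances in odd dimensions]{Sharp lower bounds for the number of Klein-Gordon resonances in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

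\begin{abstract}
For the Klein-Gordon equation with a bounded, compactly supported electric potential in odd dimensions $n\ge3$, we prove that the number of resonances of modulus at most $r$ is comparable to $r^n$ for all large $r$, whenever the potential is nonzero and has one sign. No symmetry, smoothness or genericity is assumed. The potential may also change sign, and may be accompanied by an arbitrary complex scalar potential, inside a region enclosed by a layer where it is bounded below by a positive constant. When $n\equiv3\pmod 4$, a positive proportion of these resonances lie at distance comparable to $r$ from the real axis. The proof combines an energy estimate on the non-physical imaginary axis with a Remez inequality and scaling limits of subharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ be odd and $m\ge0$. Let $V$ and $W$ be bounded, compactly supported functions on $\R^n$, with $V$ real and $W$ complex. A scalar field of mass $m$ in the electric potential $V$ and the scalar potential $W$ solves the Klein-Gordon equation
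\begin{equation}\label{KG}
(\partial_t+iV)^2\psi-\Delta\psi+(m^2+W)\psi=0 .
\end{equation}
The function $\psi=e^{-izt}u(x)$ is a solution exactly when $P(z)u=0$, where
\begin{equation}\label{pencil}
P(z)=-\Delta+m^2+W-(z-V)^2 .
\end{equation}
See Langer-Najman-Tretter \cite{LNT06} for the spectral theory of the Klein-Gordon equation. The resonances of \eqref{KG} are the poles of the meromorphic continuation of $P(z)^{-1}$. When $V=0$ and $m=0$, they are the resonances of the Schr\"odinger operator $-\Delta+W$.

For compactly supported perturbations of the Laplacian in odd dimensions, the number of resonances in a disc of radius $r$ is $O(r^n)$. It is an old problem to obtain a matching lower bound without symmetry or genericity assumptions. We refer to Zworski \cite{Z17} and Dyatlov-Zworski \cite{DZ19} for background. In this paper we solve this problem for \eqref{KG} under a sign condition on the electric potential.

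\subsection{Resonances and the sign condition}
The operator $P(z)$ is invertible when $\Im z$ is large. As we recall in Section 2, its inverse continues meromorphically to $\C\setminus[-m,m]$ as a map from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. The multiplicity of a pole $z_0$ is the dimension of the space of principal parts at $z_0$ of the functions $P(z)^{-1}f(z)$, where $f$ is a polynomial in $z$ with coefficients in $L^2_{\rm comp}$. This is the usual multiplicity for operator pencils \cite{GS71}. Let
\[
N(r)=\#\{\text{resonances } z:\ |z|\le r\},
\]
where resonances are always counted with multiplicity.

We say that $(V,W)$ satisfies the \emph{sign condition} if $V\not\equiv0$ and there are a constant $C_0>0$ and a function $\chi\in C_0^\infty(\R^n;[0,1])$ such that
\begin{equation}\label{sign}
|\nabla\chi|^2+|W|\le C_0V\quad\text{a.e. on }\{\chi\ne1\}.
\end{equation}
The choice $\chi\equiv0$ is allowed. Nothing is required of $V$ and $W$ on $\{\chi=1\}$. Complex conjugation replaces $(V,W,z)$ by $(-V,\overline W,-\bar z)$, so all our results remain true with the opposite sign of $V$.

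\subsection{Lower bounds}
Our main result gives the exact order of $N(r)$.

\begin{theorem}\label{thm1}
Let $n\ge3$ be odd and $m\ge0$. If $(V,W)$ satisfies the sign condition, then there are $c,C,r_0>0$ such that
\begin{equation}\label{main}
cr^n\le N(r)\le Cr^n,\qquad r\ge r_0 .
\end{equation}
\end{theorem}

The upper bound needs no sign condition and follows from standard arguments. The new part is the lower bound. Taking $\chi\equiv0$, we obtain the following.

\begin{corollary}\label{cor1}
Let $W=0$. Then \eqref{main} holds for every bounded, compactly supported potential $V\ge0$ that is positive on a set of positive measure.
\end{corollary}

The sign of $V$ matters only in the outer part of the interaction region.

\begin{corollary}\label{cor2}
Let $\Omega$ be a nonempty bounded open set with $\supp W\subset\overline\Omega$. Suppose that $V\ge0$ outside $\Omega$, and that $V\ge c_0>0$ in a neighborhood $U$ of $\partial\Omega$. Then \eqref{main} holds.
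\end{corollary}

Indeed, we may take $\chi\in C_0^\infty(\Omega\cup U;[0,1])$ equal to $1$ on $\overline\Omega$. For example, let $V_0$ and $W$ be arbitrary, and let $V_1\in C_0^\infty$ be nonnegative and positive on a sphere enclosing their supports. Then \eqref{main} holds for $V=V_0+\eps V_1$ and every real $\eps\ne0$. The assumption $V\not\equiv0$ cannot be dropped, since Christiansen \cite{C06} constructed complex potentials $W\not\equiv 0$ for which $-\Delta+W$ has no resonances.

We are not aware of an earlier lower bound on $N(r)$ for a general class of electric potentials in dimensions $n\ge3$. The closest results concern Schr\"odinger operators in odd dimensions. Zworski \cite{Z89a} proved the bound $N(r)\ls r^n$, and showed in \cite{Z89b} that it is attained by a class of radial potentials. See also Stefanov \cite{St06}. Christiansen-Hislop \cite{CH05} proved that $N(r)$ has order of growth $n$ for generic potentials, and sharper generic results are due to Dinh-Vu \cite{DV14} and Cunningham \cite{Cu26}. Much less is known for an individual non-radial potential. S\'a Barreto \cite{SB01} showed that $\limsup N(r)/r>0$ for nonzero real smooth potentials. For potentials of one sign that are bounded away from zero on a ball, Lax-Phillips \cite{LP69} and Vasy \cite{V97} obtained
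\begin{equation}\label{LP}
N(r)\gs r^{n-1}
\end{equation}
by counting purely imaginary resonances. Compared with \eqref{LP}, Corollary \ref{cor1} has the optimal exponent and needs no lower bound on a ball. Compared with the generic results, it holds for each potential in the class and for all large $r$.

The idea behind the proof comes from Christiansen's work in even dimensions \cite{C15,C17}. There the continuation of the resolvent produces a factor $i$ on the non-physical imaginary axis. For potentials of one sign and for obstacles, this factor prevents cancellation in a Fredholm determinant, which can then be bounded below by comparison with a ball. In odd dimensions the free resolvent has no such factor. We observe that the term $2zV$ in \eqref{pencil} supplies one.

\begin{remark}
We do not settle the corresponding problem for Schr\"odinger operators or for Dirichlet obstacles. In those cases the operator that we invert in Lemma \ref{inverse} is self-adjoint up to a sign, and our argument gives no bound for its inverse. We also do not treat electric potentials that violate the sign condition for both signs, and we do not prove that $N(r)/r^n$ has a limit.
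\end{remark}

\subsection{Resonances far from the real axis}
In half of the odd dimensions, including $n=3$, the lower bound does not depend on the resonances near the real axis.

\begin{theorem}\label{thm2}
Let $n\equiv3\pmod4$ and $m\ge0$. If $(V,W)$ satisfies the sign condition, then there are $c,r_0>0$ such that
\[
\#\{\text{resonances } z:\ |z|\le r,\ \Im z\le-cr\}\ge cr^n,\qquad r\ge r_0 .
\]
\end{theorem}

In contrast with the resonances counted in \eqref{LP}, at most finitely many of these lie on the imaginary axis. This follows from Lemma \ref{inverse}.

\subsection{Organization of the paper}
Section 2 identifies the resonances with the zeros of a regularized determinant and collects some singular value bounds. Section 3 contains the lower bound for the scattering determinant on the imaginary axis. In Section 4 we pass to a determinant of small growth in the upper half-plane. Theorems \ref{thm1} and \ref{thm2} are proved in Section 5. The Appendix contains the proof of Lemma \ref{mult}.

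\subsection{Notations}
We write $X\ls Y$ if $X\le CY$ with $C$ depending only on $n,m,V,W$ and the fixed cutoffs, and $X\approx Y$ if both $X\ls Y$ and $Y\ls X$. For a bounded operator $A$, let $\mu_j(A)$ be the norm distance from $A$ to the operators of rank less than $j$. For compact $A$ these are the singular values, and $\|A\|_p$ denotes the Schatten norm. The unit ball of $\R^n$ is denoted by $\B$.

\section{Preliminaries}

For $\Im k>0$ let $R_0(k)=(-\Delta-k^2)^{-1}$. We use the following facts from \cite[Section 3.1]{DZ19}. Since $n\ge3$ is odd, $R_0(k)$ extends to an entire family of operators from $L^2_{\rm comp}$ to $H^2_{\rm loc}$. For $\psi\in C_0^\infty(\R^n)$ and fixed $A>0$,
\begin{equation}\label{free}
\|\psi R_0(k)\psi\|_{L^2\to H^j}\le C_{\psi,A}(1+|k|)^{j-1},\qquad \Im k\ge-A,\quad j=0,1,2 .
\end{equation}
The kernel of $R_0(k)-R_0(-k)$ is
\begin{equation}\label{jump}
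\frac{i\,k^{n-2}}{2(2\pi)^{n-1}}\int_{\Sp}e^{ik\omega\cdot(x-y)}\,d\omega .
\end{equation}
For purely imaginary $k$, in either half-plane, the kernel of $R_0(k)$ is real and symmetric.

Let $k(z)=z\sqrt{1-m^2/z^2}$ on $\C\setminus[-m,m]$, with the square root equal to $1$ at infinity. Then $\Im k(z)$ has the same sign as $\Im z$, and $|k(z)-z|\le m$. If $|z|\ge m+1$, then $|k(z)|\ge1$ and $|k(z)|\approx|z|$. We have
\[
P(z)=-\Delta-k(z)^2+Q(z),\qquad Q(z)=2zV-V^2+W .
\]
Let
\[
\rho=(|V|+|W|)^{1/2},\qquad \HH=L^2(\{\rho>0\}),\qquad q(z)=Q(z)/\rho^2\ \text{ on }\{\rho>0\}.
\]
Elements of $\HH$ are extended by zero. Note that $\|q(z)\|_\infty\ls1+|z|$. We define compact operators on $\HH$ by
\[
K_\pm(z)=q(z)\,\rho\,R_0(\pm k(z))\,\rho .
\]
For $\Im k>0$ the spectral theorem gives $\|R_0(k)\|\le(|k|\Im k)^{-1}$. So we can fix $Y\ge m+2$ such that
\begin{equation}\label{small}
\|K_+(z)\|\le\tfrac12\ \text{ for }\Im z\ge Y,\qquad \|K_-(z)\|\le\tfrac12\ \text{ for }\Im z\le-Y .
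\end{equation}
For $\Im z\ge Y$, a direct computation with $R_0=R_0(k(z))$ gives
\begin{equation}\label{resolvent}
P(z)^{-1}=R_0-R_0\,\rho\,(I+K_+(z))^{-1}q(z)\,\rho\,R_0 .
\end{equation}
By analytic Fredholm theory, this formula continues $P(z)^{-1}$ meromorphically to $\C\setminus[-m,m]$.

Throughout the paper $p=n+1$. We need the following properties of the regularized determinant $\det_p$, see \cite[Chapter 9]{Si05}. If $\|A\|_p<\infty$, then
\begin{equation}\label{detp}
\log|{\det}_p(I+A)|\ls\|A\|_p^p,\qquad\text{and}\qquad \big|\log|{\det}_p(I+A)|\big|\ls\|A\|_p^p\ \text{ if }\|A\|\le\tfrac12 .
\end{equation}
For trace class $A$ we have $\det_p(I+A)=\det(I+A)\exp\big(\sum_{j<p}\frac{(-1)^j}{j}\tr A^j\big)$. By approximation, if $\|A\|_p<\infty$, $I+A$ is invertible and $B$ is trace class, then
\begin{equation}\label{product}
\begin{aligned}
{\det}_p(I+A+B)={}&{\det}_p(I+A)\,\det\big(I+(I+A)^{-1}B\big)\\
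&\times\exp\Big(\sum_{j=1}^{p-1}\frac{(-1)^j}{j}\tr\big((A+B)^j-A^j\big)\Big).
\end{aligned}
\end{equation}
Since $\psi R_0(k)\psi$ maps $L^2$ into compactly supported $H^2$ functions and $p>n/2$, the function
\[
F(z)={\det}_p(I+K_+(z))
\]
is holomorphic on $\C\setminus[-m,m]$.

\begin{lemma}\label{mult}
The resonances are the zeros of $F$, with the same multiplicities. There are finitely many of them in every bounded set.
\end{lemma}

This is a standard consequence of \eqref{resolvent}, and we give the proof in the Appendix. The next lemma shows that $K_\pm$ has essentially $|z|^{n-1}$ singular values of size one near the real axis. The gain of one power over $|z|^n$ is what we need later.

\begin{lemma}\label{schatten}
Fix $A>0$. If $|z|\ge m+1$ and $\pm\Im z\ge-A$, then
\[
\|K_\pm(z)\|\le C_A,\qquad \|K_\pm(z)\|_p^p\le C_A|z|^{n-1}.
\]
\end{lemma}

\begin{proof}
Let $k=\pm k(z)$, so that $\Im k\ge-A-m$ and $|k|\ge1$. The first bound follows from \eqref{free}. Take $\psi\in C_0^\infty$ equal to $1$ near $\supp\rho$, and let $u=\psi R_0(k)\rho f$. Since $(-\Delta-k^2)u=\rho f-[\Delta,\psi]R_0(k)\rho f$, the bound \eqref{free} gives
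\[
\|(-\Delta-k^2)u\|+|k|\,\|u\|\ls\|f\| .
\]
We regard $u$ as a function on a fixed large torus. For its frequencies $\xi$,
\[
\big||\xi|^2-k^2\big|+|k|\ge|k|\big(1+\big||\xi|-|k|\big|\big).
\]
Thus $f\mapsto u$ is a uniformly bounded operator followed by the Fourier multiplier $|k|^{-1}(1+||\xi|-|k||)^{-1}$. There are $O((|k|+j)^{n-1})$ frequencies with $j\le||\xi|-|k||<j+1$. Therefore
\[
\|K_\pm(z)\|_p^p\ls\sum_{j\ge0}(|k|+j)^{n-1}(1+j)^{-n-1}\ls|z|^{n-1}.\qedhere
\]
\end{proof}

Let $B(z)=K_+(z)-K_-(z)$. The following bounds are well known, see \cite{Z89a,DZ19}.

\begin{lemma}\label{upper}
There are $c,C_1>0$ such that for $|z|\ge m+1$,
\[
\|B(z)\|\le e^{C_1|z|},\qquad \mu_j(B(z))\le e^{-cj^{1/(n-1)}}\ \text{ for }j\ge C_1|z|^{n-1}.
\]
If in addition $|\Im z|\le A$, then $\|B(z)\|_1\le C_A|z|^{n-1}$.
\end{lemma}

\begin{proof}
By \eqref{jump}, $B(z)$ is an integral over $\Sp$ of rank one operators of norm $O(|z|^{n-1}e^{2R|\Im k|})$, where $k=k(z)$ and $\supp\rho\subset\{|x|\le R\}$. This gives the first and the last bound. Now replace $e^{ik\omega\cdot x}$ by its Taylor polynomial of degree less than $\ell$. Polynomials in $\omega$ of degree less than $\ell$ span a space of dimension $O(\ell^{n-1})$ on $\Sp$, so the new operator has rank $O(\ell^{n-1})$. The error in norm is $O(|z|^{n-1}e^{2R|k|}(R|k|)^\ell/\ell!)$. This is at most $e^{-\ell}$ when $\ell\ge C|z|$ with $C$ large.
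\end{proof}

For $\Im z\le-Y$ we define the scattering determinant
\begin{equation}\label{sdef}
s(z)=\det S(z),\qquad S(z)=(I+K_-(z))^{-1}(I+K_+(z))=I+(I+K_-(z))^{-1}B(z).
\end{equation}
By Weyl's inequality, \eqref{small} and Lemma \ref{upper},
\begin{equation}\label{supper}
\log|s(z)|\le\sum_j\log\big(1+2\mu_j(B(z))\big)\ls|z|^n .
\end{equation}

\section{Lower bounds on the imaginary axis}

In this section $z=-i\tau$ with $\tau$ large. Then $k(z)=-i\sigma$, where $\sigma=\sqrt{\tau^2+m^2}$. We show that \eqref{supper} is sharp at these points. We first exclude small singular values of $I+K_+$, and then produce many large ones.

\subsection{A uniform bound for the inverse}
The kernel of $K_+(-i\tau)$ is exponentially large, so the following bound is not perturbative. It is the only place where \eqref{sign} is used.

\begin{lemma}\label{inverse}
Suppose that \eqref{sign} holds. Then for all large $\tau$ the operator $I+K_+(-i\tau)$ is invertible, and
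\[
\|(I+K_+(-i\tau))^{-1}\|\ls1 .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in\HH$, $h=(I+K_+)\varphi$ and $v=R_0(-i\sigma)\rho\varphi\in H^2_{\rm loc}$. Then
\begin{equation}\label{veq}
\varphi=h-q\rho v,\qquad (-\Delta+\sigma^2+Q)v=\rho h,
\end{equation}
where $Q=-2i\tau V-V^2+W$.

Since $\rho R_0(-i\sigma)\rho$ is self-adjoint, the number
\[
\langle\varphi,\rho v\rangle=\langle h,\rho v\rangle-\int Q|v|^2
\]
is real. Taking the imaginary part and using $|W|\le\rho^2$, we get
\begin{equation}\label{imag}
2\tau\int V|v|^2\le\|\rho v\|^2+\|h\|\,\|\rho v\| .
\end{equation}

Next we control $v$ on the set where $V$ may be negative. Multiplying the second equation in \eqref{veq} by $\chi^2\bar v$ and taking the real part, we obtain
\[
\int|\nabla(\chi v)|^2+\int(\sigma^2+\Re Q)\chi^2|v|^2=\int|\nabla\chi|^2|v|^2+\Re\int\chi^2\rho h\bar v .
\]
The function $\Re Q$ is bounded uniformly in $\tau$. Also $|\nabla\chi|^2\le C_0\rho^2$ a.e., by \eqref{sign} and because $\nabla\chi=0$ on $\{\chi=1\}$. So for large $\tau$,
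\begin{equation}\label{caccioppoli}
\tau^2\|\chi v\|^2\ls\|\rho v\|^2+\|h\|\,\|\rho v\| .
\end{equation}

On $\{\chi\ne1\}$ we have $\rho^2\le(1+C_0)V$ by \eqref{sign}. Since $V$ and $W$ are bounded, it follows that
\[
\rho^2\le(1+C_0)V+C\chi^2\quad\text{a.e. on }\R^n .
\]
Together with \eqref{imag} and \eqref{caccioppoli}, this gives
\[
\|\rho v\|^2\ls\tau^{-1}\big(\|\rho v\|^2+\|h\|\,\|\rho v\|\big).
\]
Thus $\|\rho v\|\ls\tau^{-1}\|h\|$ for large $\tau$. Since $\|q\|_\infty\ls\tau$, the first equation in \eqref{veq} yields $\|\varphi\|\ls\|h\|$. The lemma follows because $K_+$ is compact.
\end{proof}

\subsection{Large singular values}
For a bounded measurable set $E\subset\R^n$, let $T_\sigma^E$ be the self-adjoint operator on $L^2(E)$ with kernel
\[
\int_{\Sp}e^{\sigma\omega\cdot(x-y)}\,d\omega .
\]
Lax-Phillips \cite{LP69} and Christiansen \cite{C15} estimate operators of this kind by comparison with a ball. Our set $E$ need not contain a ball, so we use the Remez inequality of Brudnyi-Ganzburg \cite{BG73}. It states that if $E\subset\B$ and $|E|\ge(1-\delta)|\B|$ with $0<\delta<1$, then every polynomial $f$ of degree at most $L$ satisfies
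\begin{equation}\label{remez}
\sup_{\B}|f|\le\mathcal T_L\Big(\frac{1+\delta^{1/n}}{1-\delta^{1/n}}\Big)\sup_E|f| .
\end{equation}
Here $\mathcal T_L$ is the Chebyshev polynomial, and $\mathcal T_L(x)\le(x+\sqrt{x^2-1})^L$ for $x\ge1$. The inequality for complex $f$ follows from the real case applied to $\Re(e^{i\theta}f)$.

\begin{lemma}\label{large}
If $|E|>0$, then there is $c>0$ such that for all large $\sigma$,
\[
\mu_j(T_\sigma^E)\ge e^{c\sigma},\qquad 1\le j\le c\sigma^{n-1}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the unit ball.} Let $\mathcal Ef(x)=\int_{\Sp}e^{\sigma\omega\cdot x}f(\omega)\,d\omega$, as an operator from $L^2(\Sp)$ to $L^2(\B)$. Then $T_\sigma^{\B}=\mathcal EJ\mathcal E^*$, where $Jf(\omega)=f(-\omega)$. If $Z$ is a spherical harmonic of degree $\ell$, the Funk-Hecke formula gives
\[
\mathcal EZ(x)=a_\ell(\sigma|x|)Z(x/|x|),\qquad a_\ell(t)=(2\pi)^{n/2}t^{1-n/2}I_{\ell+n/2-1}(t).
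\]
So $\mathcal EZ$ is an eigenfunction of $T_\sigma^{\B}$ with eigenvalue
\[
(-1)^\ell\int_0^1a_\ell(\sigma r)^2r^{n-1}\,dr .
\]
The first term of the power series of the Bessel function shows that
\[
a_\ell(t)\ge\frac{2\pi^{n/2}(t/2)^\ell}{\Gamma(\ell+n/2)}\ge|\Sp|\Big(\frac{t}{2(\ell+n)}\Big)^\ell .
\]
Suppose that $\sigma/20\le\ell\le\sigma/10$ and $\sigma$ is large, so that $\ell+n\le\sigma/8$. Then $a_\ell(\sigma r)\ge|\Sp|2^\ell$ for $r\ge\frac12$. These degrees account for at least $c_n\sigma^{n-1}$ independent spherical harmonics. Hence for large $\sigma$,
\begin{equation}\label{ball}
\mu_j(T_\sigma^{\B})\ge e^{\sigma/20},\qquad j\le c_n\sigma^{n-1}.
\end{equation}

\emph{Step 2: subsets of almost full measure.} Let $E\subset\B$ with $|E|\ge(1-\delta)|\B|$, and let $f$ be a polynomial of degree at most $L$. The set
\[
\big\{x\in E:\ |f(x)|^2\le(\delta|\B|)^{-1}\|f\|_{L^2(E)}^2\big\}
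\]
has measure at least $(1-2\delta)|\B|$. We apply \eqref{remez} to this set. If $\delta=\delta(n)$ is fixed small enough, we get
\begin{equation}\label{remez2}
\|f\|_{L^2(\B)}\le C_ne^{L/1600}\|f\|_{L^2(E)} .
\end{equation}

Let $L=\lfloor20\sigma\rfloor$. Replace $e^{\sigma\omega\cdot(x-y)}$ by its Taylor polynomial of degree $L$, and call the resulting operators $\widetilde T^{\B}$ and $\widetilde T^E$. For $x,y\in\B$ the remainder is at most
\[
e^{2\sigma}\frac{(2\sigma)^{L+1}}{(L+1)!}\le e^{2\sigma}\Big(\frac{e}{10}\Big)^{L+1}\le e^{-18\sigma}.
\]
So both approximations have error at most $1$ in norm for large $\sigma$. Let $X:L^2(E)\to L^2(\B)$ extend the polynomials of degree at most $L$ from $E$ to $\B$, and let it vanish on their orthogonal complement. The truncated kernel is a polynomial of degree at most $L$ in each of $x$ and $y$. Therefore $\widetilde T^{\B}=X\widetilde T^EX^*$, and $\|X\|^2\ls e^{\sigma/40}$ by \eqref{remez2}. By \eqref{ball},
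\[
\mu_j(T_\sigma^E)\ge\|X\|^{-2}(e^{\sigma/20}-1)-1\ge e^{\sigma/50},\qquad j\le c_n\sigma^{n-1},
\]
for large $\sigma$.

\emph{Step 3: general sets.} By the Lebesgue density theorem, there are $x_0$ and $b>0$ such that $E'=\{x\in\B:x_0+bx\in E\}$ has measure at least $(1-\delta)|\B|$. The compression of $T_\sigma^E$ to $L^2(x_0+bE')$ is unitarily equivalent to $b^nT_{b\sigma}^{E'}$. Compression does not increase singular values, so the lemma follows from Step 2.
\end{proof}

\subsection{The scattering determinant}

\begin{prop}\label{axis}
If $(V,W)$ satisfies the sign condition, then $\log|s(-i\tau)|\gs\tau^n$ for all large $\tau$.
\end{prop}

\begin{proof}
Let $S=S(-i\tau)$ and $B=B(-i\tau)$. By Lemma \ref{inverse}, $S$ is invertible. The operator $S^*S-I$ is trace class and $|\det S|^2=\det(S^*S)$. The numbers $\mu_j(S)$ are the eigenvalues of $|S|$ above $1$, completed by ones if there are only finitely many. In the same way, the numbers $\mu_j(S^{-1})$ are the reciprocals of the eigenvalues below $1$. Thus
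\begin{equation}\label{split}
\log|s(-i\tau)|=\sum_j\log\mu_j(S)-\sum_j\log\mu_j(S^{-1}),
\end{equation}
and all terms in both sums are nonnegative.

We begin with the second sum. We have
\[
S^{-1}=(I+K_+)^{-1}(I+K_-)=I-(I+K_+)^{-1}B .
\]
So Lemma \ref{inverse} and \eqref{small} give $\mu_j(S^{-1})\le\min\{C,\,1+C\mu_j(B)\}$. We use the first bound for $j<C_1\tau^{n-1}$ and the second for the remaining $j$. By Lemma \ref{upper},
\begin{equation}\label{negative}
\sum_j\log\mu_j(S^{-1})\ls\tau^{n-1}.
\end{equation}

For the first sum, choose $\eps>0$ such that $E=\{|V|\ge\eps\}$ has positive measure. On $E$ we have $\rho\approx1$, and $|q\rho|=|Q|/\rho\gs1$ for large $\tau$. By \eqref{jump}, the compression of $B$ to $L^2(E)$ is a nonzero constant multiple of $\sigma^{n-2}(q\rho)T_\sigma^E\rho$. Hence $\mu_j(B)\gs\mu_j(T_\sigma^E)$. Moreover $B=(I+K_-)(S-I)$, so \eqref{small} gives
\[
\mu_j(S)\ge\mu_j(S-I)-1\ge\tfrac23\mu_j(B)-1 .
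\]
By Lemma \ref{large}, there is $c>0$ such that $\mu_j(S)\ge e^{c\tau}$ for $j\le c\tau^{n-1}$. The first sum in \eqref{split} is therefore $\gs\tau^n$, and it dominates \eqref{negative}.
\end{proof}

\section{A determinant of small growth in the upper half-plane}

The function $F$ is defined across the real axis, but its regularizing factor may be doubly exponential in the lower half-plane. The function $s$ has the right growth there, but it is not defined in the upper half-plane. We join the two by a Cauchy integral.

\begin{prop}\label{glue}
There is a holomorphic function $D$ on $\C\setminus[-m,m]$, with the same zeros and multiplicities as $F$, such that for $|z|\ge m+1$,
\begin{align}
\log|D(z)|&\le C|z|^{n-\frac12}&&\text{if }\Im z\ge-Y,\label{D1}\\
\log|D(z)|&=O(|z|^{n-\frac12})&&\text{if }\Im z\ge Y,\label{D2}\\
\log|D(z)|&=\log|s(z)|+O(|z|^{n-\frac12})&&\text{if }\Im z\le-Y.\label{D3}
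\end{align}
\end{prop}

\begin{proof}
For $\Im z<0$ let
\[
G(z)={\det}_p(I+K_-(z)),\qquad e(z)=\sum_{j=1}^{p-1}\frac{(-1)^j}{j}\tr\big(K_+(z)^j-K_-(z)^j\big).
\]
Both functions are holomorphic. By \eqref{product},
\begin{equation}\label{factor}
F(z)=G(z)\,s(z)\exp e(z),\qquad\Im z\le-Y .
\end{equation}
By \eqref{small}, \eqref{detp} and Lemma \ref{schatten}, for $|z|\ge m+1$ we have
\begin{equation}\label{FG}
\begin{aligned}
\log|F(z)|&\le C|z|^{n-1}&&\text{if }\Im z\ge-Y,\\
\log|F(z)|&=O(|z|^{n-1})&&\text{if }\Im z\ge Y,\\
\log|G(z)|&=O(|z|^{n-1})&&\text{if }\Im z\le-Y.
\end{aligned}
\end{equation}
In the strip $|\Im z+Y|\le1$, both $K_+$ and $K_-$ are uniformly bounded by Lemma \ref{schatten}. So Lemma \ref{upper} gives
\begin{equation}\label{ebound}
|e(z)|\ls\|B(z)\|_1\ls|z|^{n-1},\qquad|\Im z+Y|\le1 .
\end{equation}

Orient the line $\Im\zeta=-Y$ from left to right, and let
\[
g_\pm(z)=\frac{z^n}{2\pi i}\int_{\Im\zeta=-Y}\frac{e(\zeta)}{\zeta^n(\zeta-z)}\,d\zeta,\qquad\pm(\Im z+Y)>0 .
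\]
The integral converges by \eqref{ebound}. In the formula for $g_\pm$ we may move the contour to $\Im\zeta=-Y\mp1$. This continues $g_\pm$ across the line, and the residue theorem gives $g_+-g_-=e$ near the line. It also gives, for $\pm(\Im z+Y)\ge0$ and $|z|\ge1$,
\begin{equation}\label{gbound}
|g_\pm(z)|\ls|z|^n\int_{\Im\zeta=-Y\mp1}\frac{|d\zeta|}{|\zeta|\,|\zeta-z|}\ls|z|^{n-1}\log(2+|z|).
\end{equation}
Hence the function $g$ that equals $g_+$ above the line and $g_-+e$ below it is entire. Let $D=F\exp(-g)$. Then $D=F\exp(-g_+)$ above the line, and $D=Gs\exp(-g_-)$ below it by \eqref{factor}. The three estimates follow from \eqref{FG} and \eqref{gbound}.
\end{proof}

\section{Counting resonances}

We now count the zeros of $D$ by taking scaling limits, a standard device in the growth theory of entire functions \cite{Az09}. Assume the sign condition. By \eqref{supper} and Propositions \ref{axis} and \ref{glue}, there are $c_1,C_2>0$ such that for large $|z|$ and $\tau$,
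\begin{equation}\label{growth}
\log|D(z)|\le C_2|z|^n,\qquad\log|D(-i\tau)|\ge c_1\tau^n .
\end{equation}

Let $t_j\to\infty$ be any sequence, and let
\[
u_j(w)=t_j^{-n}\log|D(t_jw)| .
\]
On each relatively compact open subset of $\C\setminus\{0\}$, these functions are subharmonic and uniformly bounded above for large $j$. By \eqref{D2}, they tend to zero on $\{\Im w>0\}$. By the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{H90}, a subsequence converges in $L^1_{\rm loc}(\C\setminus\{0\})$ to a subharmonic function $u$, and $\limsup u_j\le u$ at every point. Therefore
\begin{equation}\label{limit}
u(w)\le C_2|w|^n,\qquad u=0\ \text{ on }\{\Im w>0\},\qquad u(-i)\ge c_1 .
\end{equation}
By Lemma \ref{mult}, along the same subsequence
\begin{equation}\label{measures}
t_j^{-n}\sum_{z\ \text{resonance}}\delta_{z/t_j}\longrightarrow\frac1{2\pi}\Delta u
\end{equation}
weakly on $\C\setminus\{0\}$.

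\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}.}
By \eqref{measures}, every sequence $t_j\to\infty$ has a subsequence along which $t_j^{-n}(N(2t_j)-N(t_j))$ is bounded. So $N(2t)-N(t)\ls t^n$ for large $t$. Summing over dyadic $t$ gives the upper bound.

Suppose that the lower bound fails. Then there are $\delta_j\to0$ and $r_j\ge1/\delta_j$ with $N(r_j)\le\delta_jr_j^n$. Let
\begin{equation}\label{scale}
t_j=\delta_j^{1/(2n)}r_j .
\end{equation}
Then $t_j\to\infty$, $r_j/t_j\to\infty$ and $t_j^{-n}N(r_j)\le\delta_j^{1/2}\to0$. By \eqref{measures}, the limit $u$ is harmonic on $\C\setminus\{0\}$. It vanishes on the upper half-plane, so it vanishes identically. This contradicts $u(-i)\ge c_1$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
Suppose that the theorem fails. Then there are $\delta_j\to0$ and $r_j\ge1/\delta_j$ such that fewer than $\delta_jr_j^n$ resonances satisfy $|z|\le r_j$ and $\Im z\le-\delta_jr_j$. Define $t_j$ by \eqref{scale}. We also have $\delta_jr_j/t_j\to0$, so \eqref{measures} shows that $u$ is harmonic on $\{\Im w<0\}$.

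By \eqref{limit}, $u$ extends to a subharmonic function on $\C$ with $u(0)=0$. The sub-mean value inequality gives
\begin{equation}\label{mean}
\int_{-\pi}^0u(re^{i\theta})\,d\theta\ge0,\qquad r>0 .
\end{equation}
Since $u\le C_2|w|^n$, it follows that
\begin{equation}\label{L1}
\int_{-\pi}^0|u(re^{i\theta})|\,d\theta\ls r^n,\qquad r>0 .
\end{equation}

The measure $\Delta u$ is supported on $\R$, so it is invariant under conjugation. Thus $u(w)-u(\bar w)$ has zero distributional Laplacian. It agrees off $\R$ with an entire harmonic function that is odd in $\Im w$. As $u(\bar w)=0$ for $\Im w<0$, we get
\[
u(re^{i\theta})=\sum_{\ell\ge1}b_\ell r^\ell\sin\ell\theta,\qquad-\pi<\theta<0 .
\]
By \eqref{L1}, $|b_\ell|r^\ell\ls r^n$ for all $r>0$. So $b_\ell=0$ unless $\ell=n$. Since $n\equiv3\pmod4$, we have $b_n=u(-i)\ge c_1$. But then
\[
\int_{-\pi}^0u(re^{i\theta})\,d\theta=-\frac2n\,b_nr^n<0,
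\]
which contradicts \eqref{mean}.
\qed

\section{Appendix: Proof of Lemma \ref{mult}}

Fix $z_0\in\C\setminus[-m,m]$, and write $K=K_+(z)$ and $R_0=R_0(k(z))$. Let $\mathcal P$ be the space of principal parts at $z_0$ of the functions $(I+K)^{-1}h(z)$, where $h$ is holomorphic near $z_0$ with values in $\HH$. Only finitely many Taylor coefficients of $h$ matter, so we may equally take $h$ to be a polynomial.

We first show that $\dim\mathcal P$ is the multiplicity of $z_0$. By \eqref{resolvent}, the principal part of $P(z)^{-1}f(z)$ equals that of $R_0\rho\varphi$, where $\varphi=(I+K)^{-1}h$ and $h=-q\rho R_0f$. Conversely, for any $h$ the formula \eqref{resolvent} gives
\[
P(z)^{-1}\rho h=R_0\rho\,(I+K)^{-1}h .
\]
So $\varphi\mapsto R_0\rho\varphi$ induces a linear map from $\mathcal P$ onto the space that defines the multiplicity. This map is injective. Indeed, if $R_0\rho\varphi$ is holomorphic at $z_0$, then so is $\rho\varphi=(-\Delta-k^2)R_0\rho\varphi$, and multiplication by $\rho$ is injective on $\HH$.

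Next we show that $\dim\mathcal P$ is the order of the zero of $F$. Near $z_0$ write $K=K_1+K_2(z)$, where $K_1$ is a fixed operator of finite rank and $\|K_2(z)\|<1$. Then
\[
I+K=(I+K_2)\big(I+(I+K_2)^{-1}K_1\big).
\]
With respect to $\HH=(\ker K_1)^\perp\oplus\ker K_1$, the second factor has the form
\[
\begin{pmatrix}A(z)&0\\ A'(z)&I\end{pmatrix}=\begin{pmatrix}A(z)&0\\0&I\end{pmatrix}\begin{pmatrix}I&0\\ A'(z)&I\end{pmatrix},
\]
where $A(z)$ is a finite holomorphic matrix. By \eqref{product}, $F$ is a nonvanishing multiple of $\det A$. By \eqref{small}, $F$ is not identically zero. So the Smith normal form reduces $A$ to $\diag((z-z_0)^{\kappa_i})$ by invertible holomorphic factors. Such factors do not change the dimension of the space of principal parts. Hence both $\dim\mathcal P$ and the order of the zero of $F$ are equal to $\sum_i\kappa_i$.

Finally, the function $\det_p(I+q(z)\rho R_0(k)\rho)$ is entire in $(z,k)\in\C^2$. The points $(z,k(z))$ lie on the line $k=z$ if $m=0$, and on the connected smooth curve $z^2-k^2=m^2$ if $m>0$. In both cases the function does not vanish identically on the curve, and a bounded set of $z$ corresponds to a relatively compact part of it. So $F$ has finitely many zeros in every bounded set.
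\qed

\end{document}
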